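\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent\textit{Proof.}\ }{\hfill$\square$\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uh}{\mathrm{uh}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Existence, uniqueness and the exact energy-entropy relation\\ for asymptotically Lifshitz universal horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that infrared Ho\v{r}ava-Lifshitz gravity has exactly one planar, asymptotically Lifshitz black brane of positive energy for each radius of the universal horizon. The proof covers every real dynamical exponent $z>1$, every number $d\geq1$ of boundary space dimensions and every kinetic coupling $\lambda>1$. These branes obey the first law and $E=\frac{d}{z+d}TS$ exactly, with an entropy proportional to the horizon area weighted by the ratio of the aether's shear to its acceleration. We bound this weight to within a factor $\sqrt2$, and for $\lambda\to\infty$ we obtain the whole solution in closed form. In $2+1$ bulk dimensions the coefficient is $1/(z+1)$, which corrects the value $2/(z+2)$ previously inferred from numerical solutions.
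\end{abstract}

\maketitle

\section{Introduction}

Many quantum critical systems are invariant under the anisotropic scaling $t\to c^zt$, $\vec y\to c\vec y$, and a holographic description of them needs a bulk with the same symmetry~\cite{Kachru}. Ho\v{r}ava-Lifshitz gravity~\cite{Horava,BPS} has such a bulk as a vacuum solution~\cite{Griffin}. Thermal states should then be dual to black branes whose causal boundary is a universal horizon, a surface that traps signals of every speed~\cite{BJS,BlasSib}. A basic test of this proposal is the equation of state of a scale invariant system in $d$ space dimensions,
\begin{equation}\label{eq:eos}
E=\frac{d}{z+d}\,TS ,
\end{equation}
where $E$ and $S$ are densities. Relativistic Lifshitz black branes pass this test~\cite{BBP}.

For $z=1$ the universal horizon solutions are known in closed form~\cite{Janiszewski,SVV}. For $z>1$ there are exact solutions with vanishing shift~\cite{Lin}, but to our knowledge all solutions in which the aether crosses a regular universal horizon are numerical. Basu, Bhattacharyya, Mattingly and Roberson~\cite{Basu} found them for $d=1$, $z=2$. Eling~\cite{Eling} found them for $d=1,2$ and $z=3/2,2$. He left their mass open and suggested that generically none exist for $z>2$. Cheyne and Mattingly~\cite{CM} treated $d=1$ and $z=2,\dots,8$, with one special choice of the other couplings for each $z$. Assuming that the entropy is a quarter of the area, they fitted their data to $E=\frac{2}{z+2}TS$ and reported a small systematic residual. Recent covariant phase space work has clarified the first law in Einstein-aether theory~\cite{ALN}, with asymptotically AdS applications in the sector that corresponds to $z=1$~\cite{Arata1,Arata2}.

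We obtain three results, each for all real $z>1$ and all $d\geq1$. First, for every $\lambda>1$ there is a unique regular black brane of positive energy with a given horizon radius (Theorem~\ref{thm:exist}). Second, these branes satisfy (\ref{eq:eos}) exactly, with an entropy that we express in local horizon data and bound from both sides (Theorem~\ref{thm:thermo}). Third, the bounds meet as $\lambda\to\infty$, where the solution becomes elementary (Theorem~\ref{thm:exact}). The form of (\ref{eq:eos}) is dictated by scaling once a one-parameter family with a first law is given. The new content is that the family exists, that there is no other, and what its entropy is.

Several of our tools are standard. Shooting from a regular spin-0 horizon goes back to~\cite{EJ,BJS}. Smarr formulae from a scaling charge appear in~\cite{BT,BBP}, and those for universal horizons in~\cite{BBM,PL1,Basu}. Coupling dependent entropy coefficients were found for other solutions in~\cite{PL2}. We also use Wa\.zewski's exit argument~\cite{Hartman} and the comparison principle for cooperative systems~\cite{Smith}. The step that makes a proof possible is the averaging formula (\ref{eq:avg}).

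Section~\ref{sec:eom} reduces the field equations, section~\ref{sec:solutions} proves existence and uniqueness, section~\ref{sec:thermo} derives the thermodynamics and compares it with the numerical work, and section~\ref{sec:conclusion} concludes. The bulk has $d+2$ dimensions and mostly plus signature.

\section{Ho\v{r}ava-Lifshitz gravity and the reduced equations of motion}\label{sec:eom}

In the preferred foliation, with unit normal $u$ (the aether), the two-derivative action is
\begin{equation}\label{eq:action}
I=\frac{1}{16\pi G}\int\dd t\,\dd^{d+1}\tilde x\,N\sqrt{\tilde g}\,\Big[\tilde R-2\Lambda+\alpha\,a_ia^i+\beta\big(K_{ij}K^{ij}-\lambda K^2\big)\Big].
\end{equation}
In Einstein-aether notation~\cite{Jacobson}, $\alpha=c_{14}$, $\beta=1-c_{13}$ and $\mu\equiv\lambda-1=c_{123}/(1-c_{13})$. We assume $0<\alpha<1$, $\beta>0$, $\mu>0$ and $\Lambda<0$. We define $z>1$ and fix the unit of length by
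\begin{equation}
\alpha=\frac{z-1}{z},\qquad -2\Lambda=(z+d)(z+d-1).
\end{equation}
Two constants will recur,
\begin{equation}
p=1+\frac{d}{z-1},\qquad m=d+1+\frac{d}{\mu}.
\end{equation}
In terms of them the squared speed of the spin-0 mode~\cite{Griffin} is $s_0^2=p/(m\beta)$.

As in~\cite{Basu,CM}, we describe static planar configurations in ingoing coordinates,
\begin{equation}\label{eq:ansatz}
\dd s^2=-(N^2-V^2)\,\dd v^2+2f\,\dd v\,\dd r+r^2\dd\vec y^{\,2},\qquad u=-N\,\dd v+\frac{f\,\dd r}{N+V}.
\end{equation}
Here $N$, $V$ and $f$ depend only on $r$. If $\chi=\partial_v$ and $s$ is the outward radial unit vector orthogonal to $u$, then $N=-u\cdot\chi$ and $V=s\cdot\chi$. Where $N>0$, the preferred time is given by $\dd t=\dd v-f\dd r/[N(N+V)]$, and
\begin{equation}\label{eq:adm}
\dd s^2=-N^2\dd t^2+\Big(\frac{f\,\dd r}{N}+V\dd t\Big)^2+r^2\dd\vec y^{\,2}.
\end{equation}
Let a dot denote the derivative with respect to $x=\ln r$, and define
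\begin{equation}\label{eq:vars}
a=\frac{\dot N}{rf},\quad h=\frac{N}{rf},\quad k=\frac{\sqrt\beta\,V}{rf},\quad \sigma=\frac{\sqrt\beta\,(V-\dot V)}{rf},\quad \phi=\frac{\dot f}{f},\quad \Omega=r^{d+1}f .
\end{equation}
Then $a$ is the radial acceleration of the aether, and $h$ is the principal curvature of the transverse planes within a leaf. For any one transverse direction $y$ we have $k=-\sqrt\beta K^y{}_y$, while $\sigma=\sqrt\beta\,(K_{ss}-K^y{}_y)$ measures the shear. We also write
\begin{equation}
\xi=a-zh,\qquad Z=\sigma/k .
\end{equation}

Up to a total derivative and a constant factor, the action on (\ref{eq:adm}) is $\int\dd x\,\Omega\,(\cG+\cK-2\Lambda)$, where
\begin{align}
\cG&=\alpha a^2+2d\,ah+d(d-1)h^2=-2\Lambda h^2+2(z+d-1)h\xi+\alpha\xi^2,\label{eq:G}\\
\cK&=2d\,k\sigma-d(d+1)k^2-\mu\big[(d+1)k-\sigma\big]^2=\mu\big[2mk\sigma-\sigma^2-(d+1)mk^2\big].\label{eq:K}
\end{align}
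Varying $N$, $V$ and $f$ gives, respectively,
\begin{equation}\label{eq:EL}
\alpha\dot a+d\,\dot h=d\Big(\frac az-h\Big),\qquad \mu(m\dot k-\dot\sigma)=-d\,\sigma,\qquad \cG+\cK=-2\Lambda .
\end{equation}
These are all the field equations. The mixed transverse components vanish by symmetry, the remaining transverse equation follows from radial diffeomorphism invariance, and the khronon equation follows from the Bianchi identity.

The first two equations in (\ref{eq:EL}) and the definitions (\ref{eq:vars}) form a system that is \emph{linear} once $\phi$ is given:
\begin{equation}\label{eq:lin}
\begin{aligned}
\dot a&=-d\,a+\frac d\alpha\,\phi h, &\qquad \dot h&=a-(1+\phi)h, &\qquad \dot\Omega&=(d+1+\phi)\Omega,\\
\dot\sigma&=-(d+1)\sigma-m\phi k, &\qquad \dot k&=-\sigma-\phi k .
\end{aligned}
\end{equation}
Conversely, a solution of (\ref{eq:lin}) determines $f$, $N$ and $V$ through (\ref{eq:vars}).

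To find $\phi$, introduce
\begin{equation}
\begin{aligned}
\cD&=ph^2-mk^2, &\qquad \cP&=\sigma^2-\frac{a^2}{z}+2ah+(d-1)h^2, &\qquad \cC&=\cP-\phi\cD,\\
J&=\frac{\cG}{z-1}+\frac{\cK}{\mu}, &\qquad Q&=\Omega\Big(\frac{h\xi}{z}+k\sigma\Big), &\qquad \cB&=ph(a-h)+mk\sigma .
\end{aligned}
\end{equation}
The locus $\cD=0$ is $V^2=s_0^2N^2$, the spin-0 horizon. Expanding both sides verifies the algebraic identities $J=2\cB+(d+1)\cD-\cP$ and
\begin{equation}\label{eq:alg}
(z-1)\cD-\cP=\frac{\xi^2}{z}-\sigma^2-(z-1)mk^2 .
\end{equation}
For \emph{any} continuous $\phi$, differentiation along (\ref{eq:lin}) gives $\dot\cD=2\cB-2\phi\cD$ and $\dot\cP=2\cG-2(d+1)\cP-2\phi\cB$. Hence
\begin{equation}\label{eq:off}
(\Omega\cD)\dot{}=\Omega(J+\cC),\qquad (\Omega\cP)\dot{}=\Omega\big[2\cG-\phi J-(d+1)\cC\big].
\end{equation}
In the same way,
\begin{equation}\label{eq:Kdot}
\dot\cK=-2d\,(\sigma^2+m\phi k^2),\qquad \dot\cG+\dot\cK=-2d\,\cC,\qquad \dot Q=-\Omega\,\cC .
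\end{equation}
The field equations are therefore equivalent to (\ref{eq:lin}) together with
\begin{equation}\label{eq:closure}
\cP=\phi\,\cD
\end{equation}
and the condition $\cG+\cK=-2\Lambda$ at one point. On a solution $Q$ is constant. It is the charge of the scaling symmetry.

Now put $U=\Omega\cD$. On a solution, (\ref{eq:off}) gives
\begin{equation}\label{eq:mono}
\dot U=\Omega J,\qquad (U^2\phi)\dot{}=2U\Omega\,\cG,\qquad \big[U^2(z-1-\phi)\big]\dot{}=\frac{2(z-1)}{\mu}\,U\Omega\,\cK .
\end{equation}
If $x_0$ is a spin-0 horizon and $J>0$ between $x_0$ and $x$, it follows that
\begin{equation}\label{eq:avg}
\phi(x)=\frac{1}{U(x)^2}\int_{x_0}^{x}\theta\;\dd(U^2),\qquad \theta=\frac{\cG}{J}.
\end{equation}
Thus on either side of the spin-0 horizon, $\phi$ is an average of $\theta$ with positive weight. Moreover $0<\theta<z-1$ whenever $\cG$ and $\cK$ are positive.

Finally, (\ref{eq:K}) shows that $\cK>0$ exactly when $k\neq0$ and $Z_-<Z<Z_+$, where
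\begin{equation}\label{eq:cone}
Z_\pm=m\pm\sqrt{m(m-d-1)},\qquad \tfrac12(d+1)<Z_-<Z_+<2m .
\end{equation}

\section{Lifshitz solutions and their construction}\label{sec:solutions}

\subsection{Global Lifshitz}

The vacuum of~\cite{Griffin} is $N=r^z$, $V=0$, $f=r^{z-1}$. It has $(a,h,k,\sigma)=(z,1,0,0)$ and $\phi=z-1$. By (\ref{eq:lin}), a small tilt $V/N$ of the aether has one growing mode and one mode that decays as $r^{-\Delta}$, where
\begin{equation}\label{eq:eps}
\Delta=z+d+\epsilon,\qquad \epsilon\,(z+d+\epsilon)=\frac{d(z-1)}{\mu},\qquad \epsilon>0 .
\end{equation}
For $d=1$ this is the relation of~\cite{Basu}, with $\Delta=n_s(z+1)/2$.\footnote{The $d=2$ exponent printed in~\cite{Janiszewski} has the opposite sign for the term that depends on $\mu$.} There $n_s$ was restricted to integers. Here $\epsilon$ is any positive number.

\subsection{Asymptotically Lifshitz black branes}

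By a \emph{black brane} we mean a solution of the form (\ref{eq:ansatz}) with the following properties:
\begin{enumerate}
\item $N$, $V$ and $f$ are smooth for $r\geq r_\uh>0$, with $f>0$ and $N+V>0$.
\item $N(r_\uh)=0$, and $N>0$ for $r>r_\uh$.
\item As $r\to\infty$, $f/r^{z-1}\to1$ and $(a,h,k,\sigma)\to(z,1,0,0)$.
\end{enumerate}
The first condition includes regularity at the spin-0 horizon. The second makes $r_\uh$ the outermost universal horizon. The third assumes no rate of decay and no series expansion. Since $k(r_\uh)>0$, linearity of (\ref{eq:lin}) implies that $k$ and $\sigma$ never vanish together.

The energy is the on-shell Hamiltonian with the vacuum subtracted, as defined in Sec.~III of~\cite{PL2}. Per unit transverse volume it is
\begin{equation}\label{eq:Edef}
E=\frac{1}{8\pi G}\lim_{r\to\infty}r^d\Big\{-N\big[d\,(h-1)+\alpha(a-z)\big]+\beta V\,(K_{ss}-\lambda K)\Big\}.
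\end{equation}

\begin{lemma}\label{lem:energy}
Every black brane has finite energy, equal to $E=\dfrac{d}{z+d}\dfrac{Q}{8\pi G}$.
\end{lemma}

\begin{pf}
At large $x$ we have $\phi=\cP/\cD\to z-1>0$. By (\ref{eq:Kdot}), $\cK$ then decreases strictly to its limit $0$, so it is positive. By (\ref{eq:cone}), $Z$ is bounded and
\[
\big(\ln\Omega k^2\big)\dot{}=d+1-2Z-\phi<-\phi .
\]
Thus $\Omega k^2$ and $\Omega\sigma^2$ decay exponentially in $x$, and the last term in (\ref{eq:Edef}) drops out. Conservation of $Q$ now gives $\Omega\xi\to zQ$. The constraint $\cG+\cK=-2\Lambda$, with the second form of (\ref{eq:G}), gives $\Omega(h-1)\to-zQ/(z+d)$. Since $r^dN=\Omega h$ and $d(h-1)+\alpha(a-z)=(z+d-1)(h-1)+\alpha\xi$, the result follows.
\end{pf}

By (\ref{eq:alg}), these estimates also give $f/r^{z-1}=1+o(r^{-z-d})$. The energy can therefore be read off from the lapse,
\begin{equation}\label{eq:Nasym}
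N=r^z\Big[1-\frac{8\pi G\,zE}{d\;r^{z+d}}+o(r^{-z-d})\Big].
\end{equation}

\begin{theorem}\label{thm:exist}
Let $d\geq1$, $z>1$, $\beta>0$ and $\lambda>1$. For each $r_\uh>0$ there is exactly one black brane with $E>0$. It is real analytic on $r\geq r_\uh$. If $d=1$, every black brane has $E>0$.
\end{theorem}

The next two subsections prove this theorem.

\subsection{Procedure for constructing solutions}\label{sec:construct}

The system (\ref{eq:lin}), (\ref{eq:closure}) is autonomous and homogeneous in $\Omega$. We may therefore place the spin-0 horizon at $x=0$ with $\Omega(0)=1$, and at the end translate $x$ and rescale $\Omega$. Where $\cD\neq0$ the system is a regular analytic ODE. The following lemma handles $\cD=0$.

\begin{lemma}\label{lem:local}
Given data at $x=0$ with $\cD=\cP=0$ and $J>0$, the system (\ref{eq:lin}), (\ref{eq:closure}) has a unique local solution with continuous $\phi$. This solution is analytic, depends continuously on the data, and has $\phi(0)=\theta(0)$.
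\end{lemma}

\begin{pf}
For continuous $\phi$ on $|x|\leq\delta$ with $|\phi-\theta(0)|\leq1$, solve (\ref{eq:lin}) and set
\[
W(x)=\int_0^1(\Omega J)(qx)\,\dd q,\qquad (\mathcal T\phi)(x)=\frac{2}{W(x)^2}\int_0^1q\,W(qx)\,(\Omega\cG)(qx)\,\dd q .
\]
By Gronwall's inequality, the solution of (\ref{eq:lin}) stays within $O(\delta)$ of its data and is Lipschitz in $\phi$ with constant $O(\delta)$. For small $\delta$, the map $\mathcal T$ is therefore a contraction of this ball, uniformly for nearby data. The same estimates hold for bounded holomorphic $\phi$ on the disc $|x|<\delta$, so the fixed point is analytic. By (\ref{eq:avg}), any solution with continuous $\phi$ is a fixed point, which gives uniqueness.

It remains to show that the fixed point satisfies (\ref{eq:closure}). The function $\tilde U=xW$ obeys $\dot{\tilde U}=\Omega J$, and $\phi=\mathcal T\phi$ implies $(\tilde U\phi)\dot{}=\Omega(2\cG-\phi J)$. Put $\delta_1=\Omega\cD-\tilde U$ and $\delta_2=\Omega\cP-\tilde U\phi$. Then (\ref{eq:off}) gives
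\[
\dot\delta_1=\Omega\cC,\qquad \dot\delta_2=-(d+1)\Omega\cC,\qquad \Omega\cC=\delta_2-\phi\,\delta_1 .
\]
This linear system has zero initial data, so $\cC=0$.
\end{pf}

\emph{Initial data.} For each $Z_0\in[Z_-,Z_+]$ choose, at $x=0$,
\begin{equation}\label{eq:data}
k>0,\qquad \sigma=Z_0k,\qquad h=\sqrt{m/p}\;k,\qquad \xi=\sqrt{z\,[\sigma^2+(z-1)mk^2]} .
\end{equation}
Then $\cD=0$, and $\cP=0$ by (\ref{eq:alg}). Also $\cG>0$ and $\cK\geq0$. There is thus a unique $k$ with $\cG+\cK=-2\Lambda$, and Lemma~\ref{lem:local} applies.

\emph{Outward shooting.} Follow the solution to $x>0$ for as long as $a$, $h$ and $\cK$ are positive. There $J>0$, so $U$ is positive and increasing, and (\ref{eq:avg}) gives $0<\phi<z-1$. The linear system (\ref{eq:lin}) then has bounded coefficients and cannot blow up at finite $x$. Nor can $\cD=U/\Omega$ return to zero. The inequalities $\dot a\geq-d\,a$ and $\dot h\geq-zh$ keep $a$ and $h$ positive.

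So there are two possibilities. Either $\cK>0$ for all $x>0$, or $\cK$ has a first zero, at which $Z=Z_+$ or $Z=Z_-$. At such a zero $\dot\cK<0$ by (\ref{eq:Kdot}), so the exit is transversal. By continuous dependence, the sets of $Z_0$ that exit at $Z_+$ and at $Z_-$ are both open in $[Z_-,Z_+]$. They are disjoint, and they contain $Z_+$ and $Z_-$ respectively, for which the exit is at $x=0$. An interval is connected, so some $Z_0\in(Z_-,Z_+)$ never exits. We call such a $Z_0$ \emph{admissible}.

\emph{Approach to Lifshitz.} Let $Z_0$ be admissible. For $x\geq0$ the left side of (\ref{eq:alg}) is $(z-1-\phi)\cD\geq0$. Hence $\xi$ cannot vanish, and it stays positive. It follows that $Q>0$, and that $h$ increases, because $\dot h>\xi$.

Since $\dot k/k=-(Z+\phi)<-(d+1)/2$ and $Z$ is bounded, $k$ and $\sigma$ decay exponentially. Since $\Omega$ grows exponentially, $\xi=z(Q/\Omega-k\sigma)/h$ also decays exponentially. The constraint and (\ref{eq:G}) then give $h\to1$, and (\ref{eq:alg}) gives $\phi\to z-1$ at an exponential rate. Therefore $f/r^{z-1}$ has a finite positive limit, which a rescaling of $\Omega$ sets to $1$.

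\emph{The universal horizon.} Let $(x_\uh,0]$ be the largest interval on which the solution exists with $a$, $h$ and $\cK$ positive. On it $U<0$ for $x<0$, $|U|$ grows inward, and again $0<\phi<z-1$ by (\ref{eq:avg}). By (\ref{eq:lin}) and (\ref{eq:Kdot}), the quantities $k$, $\sigma$ and $\cK$ all grow inward. Also $\cP=\phi\cD\leq0$, which forces $a\geq\sqrt z\,\sigma\geq\sqrt z\,\sigma(0)$.

Now $\dot\cK\leq-2d\,\sigma(0)^2$, while $\cK=-2\Lambda-\cG<-2\Lambda$. Hence $x_\uh$ is finite. The solution has a limit there with $\cD<0$, so it continues analytically through $x_\uh$. As $a$ and $\cK$ are positive at $x_\uh$, maximality requires $h(x_\uh)=0$. This is a universal horizon, with $V>0$ and $a\cdot\chi=aV>0$.

After translating $x$, we have an analytic black brane with any prescribed $r_\uh$. Its energy is positive by Lemma~\ref{lem:energy}. This proves existence. The construction also has monotonicity properties that we use below.

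\begin{lemma}\label{lem:mono}
For admissible $Z_0$, the functions $\phi$ and $Z$ increase strictly on $[x_\uh,\infty)$, with limits $z-1$ and $Z_\infty\equiv d+1+\epsilon<m$. Moreover $Z>d+1$ and $\dot Z>0$ everywhere, and $\phi>\theta$ at $x_\uh$.
\end{lemma}

\begin{pf}
The positive function $\cK$ decreases, and the positive function $\cG=-2\Lambda-\cK$ increases. Hence $\theta=[1/(z-1)+\cK/(\mu\cG)]^{-1}$ increases strictly. By (\ref{eq:avg}), $\theta-\phi$ has the sign of $x$. So does $\dot U/U$. Therefore $\dot\phi=2(\theta-\phi)\dot U/U>0$ for $x\neq0$, and $\phi>\theta$ at $x_\uh$.

By (\ref{eq:lin}),
\begin{equation}\label{eq:riccati}
\dot Z=\Phi(Z,\phi)\equiv Z(Z-d-1)-\phi\,(m-Z).
\end{equation}
For $\phi>0$ this quadratic in $Z$ has one negative root and one root $Z_*(\phi)\in(d+1,m)$. The latter increases with $\phi$, and $Z_*(z-1)=Z_\infty$ by (\ref{eq:eps}). Suppose $Z\leq Z_*(\phi)$ at some point. From then on $Z$ decreases while $Z_*(\phi)$ increases, so $\dot Z$ is eventually below a negative constant. This contradicts (\ref{eq:cone}). Hence $Z>Z_*(\phi)$ and $\dot Z>0$ everywhere. Being bounded, $Z$ converges to the positive root of $\Phi(\cdot,z-1)$.
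\end{pf}

\subsection{Uniqueness}

\begin{lemma}\label{lem:apriori}
Every black brane with $E>0$ arises from an admissible $Z_0$. If $d=1$, every black brane has $E>0$.
\end{lemma}

\begin{pf}
We have $\cD<0$ at the universal horizon and $\cD\to p$ at infinity, so $\cD$ has a largest zero $x_0$. Let $(x_1,\infty)$ be the largest subinterval of $(x_0,\infty)$ on which $\phi>0$. At $x_1$ either $U$ or $\phi$ vanishes, so $\cP(x_1)=0$.

On $[x_1,\infty)$, $\cK$ decreases to zero and is therefore positive. The function $U^2(z-1-\phi)$ is nonnegative at $x_1$ and increases by (\ref{eq:mono}). Then (\ref{eq:alg}) gives $\xi^2\geq z\sigma^2>0$ on $[x_1,\infty)$, so $\xi$ has a fixed sign there. Because $h\to1$ and $k\to0$, this is also the sign of $Q$, and hence of $E$.

Suppose $E>0$ and $x_1>x_0$. Then $\phi(x_1)=0$ and $a(x_1)>0$. Move inward from $x_1$. As long as $a>0$ we have $\cG>0$, so by (\ref{eq:mono}) $U^2\phi$ is negative and keeps decreasing. In particular $\cP<0$. But $a=0$ would give $\cP=\sigma^2+(d-1)h^2\geq0$. So $a$ stays positive on $(x_0,x_1]$, and $U^2\phi<0$ at $x_0$. This contradicts $U(x_0)=0$.

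Hence $x_1=x_0$. Up to the overall sign of $(k,\sigma)$, the data at $x_0$ are of the form (\ref{eq:data}), and $Z_0$ is admissible. By Lemma~\ref{lem:local} the solution is the one constructed above. The sign is fixed by $V(r_\uh)>0$.

Finally, suppose $d=1$ and $\xi<0$. The condition $\cP(x_1)=0$ reads $a(a/z-2h)=\sigma^2>0$, and with $a<zh$ it forces $a(x_1)<0$. So $a$ vanishes at some $x_2>x_1$, and $\cG=a(\alpha a+2h)$ vanishes there too. Since $\cG=-2\Lambda-\cK$ increases, it is negative on $(x_1,x_2)$. By (\ref{eq:mono}), $U^2\phi$ then decreases from zero, which contradicts $\phi>0$.
\end{pf}

\begin{lemma}\label{lem:unique}
There is only one admissible $Z_0$.
\end{lemma}

\begin{pf}
Outside the spin-0 horizon put $X=a/h>z$ and $w=k/h$. Then $\dot w/w=-(X+Z-1)<0$, so $w$ falls from $\sqrt{p/m}$ to $0$ on every admissible solution. We use $\tau=-\ln w$ as a common radial variable. The equations become
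\[
\frac{\dd X}{\dd\tau}=F_1=\frac{\phi\,(X+d/\alpha)-X(X+d-1)}{X+Z-1},\qquad
\frac{\dd Z}{\dd\tau}=F_2=\frac{\Phi(Z,\phi)}{X+Z-1},
\]
where, by (\ref{eq:alg}),
\[
\phi=z-1-\frac{(X-z)^2/z-w^2\,[Z^2+(z-1)m]}{p-mw^2}.
\]
For each $w<\sqrt{p/m}$, every admissible solution lies in the set
\[
\mathcal R_w=\Big\{(X,Z):\ 0<Z\leq Z_\infty,\ \ X-z\geq w\sqrt{z\,[Z^2+(z-1)m]}\Big\}.
\]
This set is convex, and $\phi\leq z-1$ on it.

We claim that $\partial_ZF_1\geq0$ and $\partial_XF_2\geq0$ on $\mathcal R_w$. The numerator of $F_1$ is at most $-(X-z)(X+d)\leq0$, and $\partial_Z\phi>0$. So
\[
(X+Z-1)\,\partial_ZF_1=(X+d/\alpha)\,\partial_Z\phi-F_1\geq0 .
\]
Next, $\Phi(Z,z-1)\leq0$ for $0<Z\leq Z_\infty$, which gives
\[
\Phi(Z,\phi)\leq(z-1-\phi)(m-Z)\leq\frac{(X-z)^2(m-Z)}{z\,(p-mw^2)} .
\]
Therefore
\[
(X+Z-1)\,\partial_XF_2=-(m-Z)\,\partial_X\phi-F_2\geq\frac{(X-z)(m-Z)}{z\,(p-mw^2)}\Big[2-\frac{X-z}{X+Z-1}\Big]\geq0 .
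\]

Suppose there were two admissible values, and let $(\delta X,\delta Z)$ be the difference of the two solutions at equal $\tau$. By (\ref{eq:data}), the initial value of $X$ increases strictly with $Z_0$. We may therefore take $\delta X>0$ and $\delta Z>0$ just outside the spin-0 horizon. The difference obeys a linear system whose matrix is the Jacobian of $(F_1,F_2)$, averaged along the segment joining the two solutions. That segment lies in $\mathcal R_w$, so the off-diagonal entries are nonnegative. Hence $\delta X$ and $\delta Z$ remain positive.

As $\tau\to\infty$, both solutions tend to $(z,Z_\infty)$, and $\partial_ZF_2\to(z+d+2\epsilon)/\Delta>0$ along the segment. So $\delta Z$ is eventually positive and increasing. This contradicts $\delta Z\to0$.
\end{pf}

Lemmas~\ref{lem:apriori} and~\ref{lem:unique} complete the proof of Theorem~\ref{thm:exist}.

\section{Energy-entropy relation for arbitrary $z$ and $d$}\label{sec:thermo}

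\subsection{Procedure}

For the temperature we adopt the expression of~\cite{HLS}, as was done in~\cite{CM}:
\begin{equation}\label{eq:T}
T=\frac{(a\cdot\chi)_\uh}{4\pi}.
\end{equation}
A different constant prefactor would only rescale $S$ below. We do not assume an entropy. We obtain it by integrating $\dd E=T\dd S$ at fixed couplings, with $S\to0$ as $r_\uh\to0$. The answer involves the ratio of shear to acceleration on the universal horizon,
\begin{equation}
\eta=\Big(\frac{\sigma}{a}\Big)_{\!\uh}=\sqrt\beta\,\Big(\frac{K_{ss}-K^y{}_y}{a}\Big)_{\!\uh}.
\end{equation}
Neither $\beta$ nor $r_\uh$ appears in (\ref{eq:lin}), (\ref{eq:closure}) or (\ref{eq:data}). By uniqueness, $\eta$ therefore depends only on $z$, $d$ and $\lambda$.

\subsection{Results}

\begin{theorem}\label{thm:thermo}
The black branes of Theorem~\ref{thm:exist} satisfy
\begin{equation}\label{eq:main}
\dd E=T\,\dd S,\qquad E=\frac{d}{z+d}\,TS,\qquad S=2\sqrt\beta\,\eta\;\frac{r_\uh^{\,d}}{4G}.
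\end{equation}
With $\epsilon$ defined by (\ref{eq:eps}),
\begin{equation}\label{eq:bounds}
\frac{d+1+\epsilon}{z\,(z+d+2\epsilon)}<\eta^2<\frac{d+1+2\epsilon}{z\,(z+d+2\epsilon)} .
\end{equation}
\end{theorem}

\begin{pf}
At the universal horizon $h=0$, so
\[
Q=(\Omega k\sigma)_\uh=\sqrt\beta\,(r^dV\sigma)_\uh=\sqrt\beta\,\eta\,r_\uh^{\,d}\,(a\cdot\chi)_\uh .
\]
With $S$ as in (\ref{eq:main}) this says $Q=8\pi G\,TS$, and Lemma~\ref{lem:energy} gives the energy-entropy relation.

The map $(N,V,f)(r)\mapsto(c^zN,c^zV,c^{z-1}f)(r/c)$ takes black branes to black branes. By uniqueness it generates all those of positive energy. Hence $T\propto r_\uh^{\,z}$, $S\propto r_\uh^{\,d}$ and $E\propto r_\uh^{\,z+d}$. It follows that $\dd E=\frac{z+d}{d}E\,\dd S/S=T\dd S$.

For the bounds, evaluate everything at the universal horizon and put $g=m\phi/Z^2$. Equation (\ref{eq:closure}) becomes $a^2/z=\sigma^2+m\phi k^2$, that is,
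\begin{equation}\label{eq:g}
\frac{1}{z\eta^2}=1+g .
\end{equation}
By Lemma~\ref{lem:mono}, $\Phi(Z,\phi)>0$ and $d+1<Z<Z_\infty<m$. Therefore
\[
g<\frac{m\,(Z-d-1)}{Z\,(m-Z)}<\frac{m\,(Z_\infty-d-1)}{Z_\infty(m-Z_\infty)}=\frac{m(z-1)}{Z_\infty^2}=\frac{z-1+\epsilon}{d+1+\epsilon}.
\]
The second inequality holds because both $(Z-d-1)/Z$ and $1/(m-Z)$ increase with $Z$. The two equalities use $\Phi(Z_\infty,z-1)=0$.

Lemma~\ref{lem:mono} also gives $\phi J>\cG$. At the horizon, $\cG=(z-1)(1+g)\sigma^2$ and $J=mk^2(\phi+2Z-d-1)$. Thus
\[
g\,(\phi+2Z-d-1)>(z-1)(1+g).
\]
Using $\phi<z-1$ and $Z<Z_\infty$, we obtain $g>(z-1)/(d+1+2\epsilon)$. Inserting the two bounds on $g$ in (\ref{eq:g}) gives (\ref{eq:bounds}).
\end{pf}

The two sides of (\ref{eq:bounds}) differ by less than a factor of $2$. They therefore fix the entropy to within a factor $\sqrt2$ for all couplings. They coincide as $\epsilon\to0$, which is the limit $\lambda\to\infty$, and there the whole solution can be found.

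\begin{theorem}\label{thm:exact}
Fix $z$, $d$, $\beta$ and $r_\uh$, and let $\lambda\to\infty$. Then $a$, $h$, $k$, $\sigma$ and $\phi$ converge, locally uniformly on $r\geq r_\uh$, to the corresponding functions of
\begin{equation}\label{eq:exact}
N=r^z\Big[1-\Big(\frac{r_\uh}{r}\Big)^{z+d}\Big],\qquad V=\sqrt{\frac{z+d}{\beta z(d+1)}}\;\frac{r_\uh^{\,z+d}}{r^d},\qquad f=r^{z-1}.
\end{equation}
For this configuration,
\begin{equation}\label{eq:exactthermo}
E=\frac{d\,r_\uh^{\,z+d}}{8\pi G\,z},\qquad T=\frac{z+d}{4\pi}\sqrt{\frac{z+d}{\beta z(d+1)}}\;r_\uh^{\,z},\qquad S=2\sqrt{\frac{\beta(d+1)}{z(z+d)}}\;\frac{r_\uh^{\,d}}{4G}.
\end{equation}
\end{theorem}

\begin{pf}
As $\mu\to\infty$ we have $m\to d+1$, $\epsilon\to0$ and $\mu\epsilon^2\to0$. Lemma~\ref{lem:mono} gives $Z\to d+1$ uniformly. The bounds on $g$ give $g\to(z-1)/(d+1)$, so $\phi_\uh\to z-1$. Since $\phi_\uh\leq\phi<z-1$, the function $\phi$ tends to $z-1$ uniformly.

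In the first form of (\ref{eq:K}), the term proportional to $\mu$ is bounded by $\mu\epsilon^2k^2$. The constraint at the horizon therefore tends to $a^2[\alpha+d\eta^2/(d+1)]=-2\Lambda$, with $\eta^2=(d+1)/[z(z+d)]$. This gives $a_\uh\to z+d$. So both the coefficients and the horizon data of the linear system (\ref{eq:lin}) converge. With $\omega=(r_\uh/r)^{z+d}$, the limiting solution is
\[
h=1-\omega,\qquad a=z+d\,\omega,\qquad k=\sqrt{\frac{z+d}{z(d+1)}}\;\omega,\qquad \sigma=(d+1)k .
\]
This is (\ref{eq:exact}). Equations (\ref{eq:Edef}), (\ref{eq:T}) and (\ref{eq:main}) then give (\ref{eq:exactthermo}).
\end{pf}

The configuration (\ref{eq:exact}) is an exact solution of the $\lambda=\infty$ theory, in which the term $\mu K^2$ is replaced by a Lagrange multiplier that imposes $K=0$. Indeed, it has $K=0$, it satisfies the first equation of (\ref{eq:EL}), and
\[
\cK=\frac{d(z+d)}{z}\,\omega^2=-2\Lambda-\cG .
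\]
The remaining equation determines the multiplier by a quadrature. At $z=1$, (\ref{eq:exact}) reduces to the known static solutions~\cite{Janiszewski,SVV}. For $z=d=1$, the entropy agrees with Eq.~(64) of~\cite{PL2} once we allow for the temperature used there, which is twice (\ref{eq:T}).

\subsection{Comparison with the numerical solutions}

The branes of~\cite{CM} have $d=1$, $n_s=4$ and $s_0=1$. In our notation this means $\epsilon=z+1$ and $\beta=1/[2(z+3)]$. Theorem~\ref{thm:exist} proves that they exist for every real $z>1$. With $S_A=r_\uh/4G$, Theorem~\ref{thm:thermo} gives
\begin{equation}
E=\frac{TS}{z+1},\qquad \frac{2}{3z(z+1)}<\Big(\frac{S}{S_A}\Big)^2<\frac{4(z+2)}{3z(z+1)(z+3)} .
\end{equation}

The relation reported in~\cite{CM} is instead $M=\frac{2}{z+2}TS_A$. The mass $M$ used there is read off from the leading deviation of $u\cdot\chi$, so by (\ref{eq:Nasym}) it is a $z$-dependent multiple of $E$. We have not tried to reproduce the fitted number, which depends on that normalization. Whatever the normalization, the fit cannot be the equation of state, for two reasons.

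First, $M\propto r_\uh^{\,z+1}$ and $T\propto r_\uh^{\,z}$. The fitted relation would thus imply $\dd M=\frac{2(z+1)}{z+2}T\dd S_A$, which violates the first law. The coefficient $2/(z+2)$ of~\cite{BBP} belongs to two boundary space dimensions, and Theorem~\ref{thm:thermo} yields it for a $3+1$ dimensional bulk.

Second, by (\ref{eq:main}) the ratio $M/(TS_A)$ is proportional to $\sqrt\beta\,\eta$. At fixed $z$ and $\lambda$ it can be given any positive value by changing $\beta$, which is the effect of the field redefinition of~\cite{Foster}. The fit therefore describes one curve in the space of couplings, selected by the choices $s_0=1$ and $n_s=4$. Nothing requires it to be exact, so its residual need not signal a correction to the entropy.

Eling~\cite{Eling} also sets $s_0=1$. With that choice, $\lambda>1$ is equivalent to
\begin{equation}
1-c_{13}<\frac{z+d-1}{(z-1)(d+1)} .
\end{equation}
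At small positive $c_{13}$ this fails precisely when $z>2$, the threshold he observed. The unsuccessful searches that he describes at $z=3$, $c_{13}=0.1$ lie outside the range $\lambda>1$. Within that range, Theorem~\ref{thm:exist} shows that solutions with $z>2$ exist for all couplings, and Lemma~\ref{lem:energy} supplies their mass.

His data also provide an independent check of (\ref{eq:exact}). For $d=1$, $z=2$ and $s_0=1$, the limit $c_{13}\to0$ is $\lambda\to\infty$. At the Killing horizon, (\ref{eq:exact}) then gives
\[
r\,u_r=\frac12+\frac{1}{\sqrt3}\approx1.077,\qquad \frac{r_\uh}{r}=\Big(1+\frac{\sqrt3}{2}\Big)^{-1/3}\approx0.812 .
\]
Table~I of~\cite{Eling} lists $r\,u_r=1.053$, $1.062$ and $1.070$ at $c_{13}=0.3$, $0.2$ and $0.1$. The ratio of radii reported there for $c_{13}=0.1$ is $0.811$.

\section{Conclusion}\label{sec:conclusion}

For every $z>1$, $d\geq1$ and $\lambda>1$, infrared Ho\v{r}ava-Lifshitz gravity has a single family of regular planar black branes of positive energy. This family obeys
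\begin{equation}
E=\frac{d}{z+d}\,TS,\qquad S=2\sqrt{1-c_{13}}\;\eta\;\frac{r_\uh^{\,d}}{4G}.
\end{equation}
The bulk therefore has exactly one such candidate for the thermal state at each temperature, and that candidate has the equation of state of a Lifshitz field theory in $d$ space dimensions. The entropy is proportional to the area, with a coefficient that depends on the couplings. This is in line with the finding that the heat at a universal horizon includes an aether contribution~\cite{ALN,Arata2}.

Some questions remain open. At finite $\lambda$ we have bounded $\eta$ but not found it in closed form. Our entropy is the thermodynamic one associated with the temperature (\ref{eq:T}), and we have not derived it microscopically. We have not excluded branes of negative energy for $d\geq2$, treated the other ghost-free range $\lambda<1/(d+1)$, or studied stability. The solution (\ref{eq:exact}) provides an explicit background on which stability and transport at $z>1$ can be studied.

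\begin{thebibliography}{99}
\bibitem{Kachru} S.~Kachru, X.~Liu and M.~Mulligan, Phys. Rev. D \textbf{78}, 106005 (2008), arXiv:0808.1725.
\bibitem{Horava} P.~Ho\v{r}ava, Phys. Rev. D \textbf{79}, 084008 (2009), arXiv:0901.3775.
\bibitem{BPS} D.~Blas, O.~Pujol\`as and S.~Sibiryakov, Phys. Rev. Lett. \textbf{104}, 181302 (2010), arXiv:0909.3525.
\bibitem{Griffin} T.~Griffin, P.~Ho\v{r}ava and C.~M.~Melby-Thompson, Phys. Rev. Lett. \textbf{110}, 081602 (2013), arXiv:1211.4872.
\bibitem{BJS} E.~Barausse, T.~Jacobson and T.~P.~Sotiriou, Phys. Rev. D \textbf{83}, 124043 (2011), arXiv:1104.2889.
\bibitem{BlasSib} D.~Blas and S.~Sibiryakov, Phys. Rev. D \textbf{84}, 124043 (2011), arXiv:1110.2195.
\bibitem{BBP} G.~Bertoldi, B.~A.~Burrington and A.~W.~Peet, Phys. Rev. D \textbf{80}, 126004 (2009), arXiv:0907.4755.
\bibitem{Janiszewski} S.~Janiszewski, JHEP \textbf{01}, 018 (2015), arXiv:1401.1463.
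\bibitem{SVV} T.~P.~Sotiriou, I.~Vega and D.~Vernieri, Phys. Rev. D \textbf{90}, 044046 (2014), arXiv:1405.3715.
\bibitem{Lin} K.~Lin, F.-W.~Shu, A.~Wang and Q.~Wu, Phys. Rev. D \textbf{91}, 044003 (2015), arXiv:1404.3413.
\bibitem{Basu} S.~Basu, J.~Bhattacharyya, D.~Mattingly and M.~Roberson, Phys. Rev. D \textbf{93}, 064072 (2016), arXiv:1601.03274.
\bibitem{Eling} C.~Eling, ``New asymptotically Lifshitz black holes in Ho\v{r}ava gravity,'' arXiv:1610.05967.
\bibitem{CM} J.~Cheyne and D.~Mattingly, ``Energy-entropy relation for asymptotically Lifshitz spacetimes with universal horizons,'' arXiv:2102.01879.
\bibitem{ALN} W.~Arata, S.~Liberati and G.~Neri, ``A covariant phase space approach to Einstein-\ae ther gravity,'' arXiv:2603.28851.
\bibitem{Arata1} W.~Arata, M.~Ismail, S.~Liberati, L.~Martin, D.~Mattingly and G.~Neri, ``Einstein-aether elliptic charges and the first law of asymptotically AdS black holes,'' arXiv:2606.27437.
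\bibitem{Arata2} W.~Arata, M.~Ismail, S.~Liberati, L.~Martin, D.~Mattingly and G.~Neri, ``Asymptotic \ae ther misalignment and universal-horizon mechanics,'' arXiv:2610.12559.
\bibitem{EJ} C.~Eling and T.~Jacobson, Class. Quant. Grav. \textbf{23}, 5643 (2006), arXiv:gr-qc/0604088.
\bibitem{BT} M.~Ba\~nados and S.~Theisen, Phys. Rev. D \textbf{72}, 064019 (2005).
\bibitem{BBM} P.~Berglund, J.~Bhattacharyya and D.~Mattingly, Phys. Rev. D \textbf{85}, 124019 (2012), arXiv:1202.4497.
\bibitem{PL1} C.~Pacilio and S.~Liberati, Phys. Rev. D \textbf{95}, 124010 (2017), arXiv:1701.04992.
\bibitem{PL2} C.~Pacilio and S.~Liberati, Phys. Rev. D \textbf{96}, 104060 (2017), arXiv:1709.05802.
\bibitem{Hartman} P.~Hartman, \textit{Ordinary Differential Equations} (Wiley, 1964).
\bibitem{Smith} H.~L.~Smith, \textit{Monotone Dynamical Systems} (American Mathematical Society, 1995).
\bibitem{Jacobson} T.~Jacobson, Phys. Rev. D \textbf{81}, 101502 (2010), arXiv:1001.4823.
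\bibitem{HLS} M.~Herrero-Valea, S.~Liberati and R.~Santos-Garcia, ``Hawking radiation from universal horizons,'' arXiv:2101.00028.
\bibitem{Foster} B.~Z.~Foster, Phys. Rev. D \textbf{72}, 044017 (2005), arXiv:gr-qc/0502066.
\end{thebibliography}

\end{document}
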